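\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tg}{\tilde g}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Comparison with independent samples and concentration inequalities for bifurcating Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
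\maketitle

\begin{abstract}
We show that a bifurcating Markov chain, once its genealogy is forgotten, is dominated by an independent sample from its invariant law: every permutation invariant event has probability at most a constant times a power of its i.i.d.\ probability. Under density and tail assumptions, and without Wasserstein contraction or uniform ergodicity, we determine the exact order of this power. It is independent of the population size if and only if $2\alpha^2<1$, where $\alpha$ is the $L^2$ ergodic rate of a random lineage. All i.i.d.\ deviation inequalities for symmetric statistics thus pass to the chain, including Bernstein's and Talagrand's inequalities and transportation inequalities for the empirical measure. The result holds for every arity, and in particular for ordinary Markov chains. For nonlinear bifurcating autoregressive processes, we deduce uniform deviation inequalities for the Nadaraya--Watson estimators.
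\end{abstract}

\section{Introduction}

A bifurcating Markov chain describes a trait transmitted, with noise, from each cell of a population to its two daughters. Guyon \cite{Guyon} introduced the model to analyse cellular aging, and proved that empirical means converge to integrals under the invariant law $\pi$ of a random lineage. Their fluctuations depend on the ergodic rate $\alpha$ of this lineage. They have the same order as for independent data when $2\alpha^2<1$, and can be larger otherwise. This threshold goes back to Kesten and Stigum \cite{KS}; see Bitseki Penda and Delmas \cite{BD} for general state spaces. For finite state spaces, Mossel and Peres \cite{MP} showed that it also governs the information on the ancestor carried by the census of a remote generation.

Statistical applications call for non asymptotic bounds, and these have so far been obtained one inequality at a time. Bitseki Penda, Djellout and Guillin \cite{BDG} proved Hoeffding inequalities under uniform geometric ergodicity. In order to relax this hypothesis, Bitseki Penda, Escobar-Bach and Guillin \cite{BEG} established transportation inequalities under Wasserstein contraction. On bounded spaces with conditionally independent daughters, Shriver \cite{Sh} obtained the $T_1$ inequality of optimal order when the contraction coefficient is less than $1/\sqrt2$. Bernstein inequalities are due to Bitseki Penda, Hoffmann and Olivier \cite{BHO}. They require uniform ergodicity at a rate less than $1/2$, and the extension to non uniformly ergodic chains is raised there as a problem. Uniform deviation bounds for kernel estimators are left open in \cite{BEG}, where the results of \cite{BGV,FG} are pointed out as possible models.

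Behind these works lies a single question: which concentration properties of an independent sample does a bifurcating Markov chain retain? We answer it for all statistics that do not depend on the order of the observations. If $I$ is a subset of the generations $0,\dots,n$, we prove that
\begin{equation}\label{eq:intro}
\PP\big((X_i)_{i\in I}\in A\big)\le K\,\pi^{\otimes I}(A)^{1/(KD_n)}
\quad\text{for every permutation invariant set } A .
\end{equation}
Here $D_n$ is an explicit spectral quantity, bounded exactly when $2\alpha^2<1$, and the order of the exponent is optimal below, at and above the threshold. No regularity is asked of $A$. Any tail bound for a symmetric function of independent variables is therefore inherited by the chain, with the same centering.

The closest result that we know of is due to Han and Niles-Weed \cite{HN}. They compare a random permutation of \emph{independent}, non identically distributed variables with an i.i.d.\ sample, and their permanent estimate is one of our tools. To our knowledge \eqref{eq:intro} is new even for ordinary Markov chains on a general state space, where inequalities such as Talagrand's have needed separate arguments (see \cite{Ad}). We do require transition densities, so that the singular kernels allowed in \cite{BEG,Sh} are not covered, and we make no attempt to optimise constants. Let us now fix the setting.

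\subsection{Bifurcating Markov chains}

We work on the tree of arity $a\ge1$. Bifurcating chains correspond to $a=2$ and ordinary chains to $a=1$. Let
\[
\GG_n=\{0,\dots,a-1\}^n,\qquad \TT_n=\bigcup_{k\le n}\GG_k,\qquad \TT=\bigcup_{n\ge0}\GG_n .
\]
The root is the empty word $\emptyset$, the generation of $i$ is $|i|$, and its daughters are the words $ib$, $0\le b<a$. We write $j\succeq i$ if $j$ is $i$ or a descendant of $i$. Let $E$ be a Polish space and $P$ a Markov kernel from $E$ to $E^a$.

\begin{definition}[see \cite{Guyon}]
A family $(X_i)_{i\in\TT}$ is a Markov chain on $\TT$ with transition $P$ if, given $\Ff_n=\sigma(X_i,\ i\in\TT_n)$, the vectors $(X_{ib})_{b}$, $i\in\GG_n$, are independent with laws $P(X_i,\cdot)$.
\end{definition}

The kernel $Q$ of a random lineage is the average of the $a$ marginals of $P$. We assume that $Q$ has an invariant probability $\pi$ and that $X_\emptyset$ has law $\pi$. We write $X_I=(X_i)_{i\in I}$, and call a function on $E^I$, or a subset of $E^I$, \emph{symmetric} if it is measurable and invariant under all permutations of the coordinates.

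Averaging $P$ over the permutations of the daughters changes neither $Q$ nor the joint law of the unordered generations. \emph{We assume that this averaging has been made.} Then all the marginals of $P$ equal $Q$, and the subtree issued from any vertex has the law of the whole tree. When $I$ is a union of generations, our statements on symmetric functions of $X_I$ apply without change to the original chain.

Let $\|\cdot\|_r$ be the $L^r$ norm for $\pi$ or one of its tensor powers. Put $\alpha_0=1$ and
\[
\alpha_k=\sup\{\|Q^kf\|_2:\ \pi(f)=0,\ \|f\|_2\le1\},\qquad
\alpha=\lim_k\alpha_k^{1/k},\qquad
D_n=\sum_{k=0}^na^k\alpha_k^2 .
\]
Since $\alpha_k\ge\alpha^k$, the sequence $(D_n)$ is bounded if and only if $a\alpha^2<1$. If $Q$ is reversible, $D_n$ is of order $1$, $n$ or $(a\alpha^2)^n$ according as $a\alpha^2$ is less than, equal to or greater than $1$. The letters $c,C$ denote positive constants which depend only on $(a,P,\pi)$ unless otherwise stated, and which may change from line to line.

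\subsection{Transportation cost-information inequalities}

On a metric space $(E,d)$, let $\Ww_p$ be the Wasserstein distance of order $p$ and $H(\cdot|\cdot)$ the relative entropy. One writes $\pi\in T_p(C)$ when $\Ww_p(\nu,\pi)^2\le2CH(\nu|\pi)$ for all probabilities $\nu$. Two classical facts will be used in Section~\ref{sec:conc}.

\begin{theorem}[\cite{BG}]\label{thm:BG}
One has $\pi\in T_1(C)$ if and only if every $1$-Lipschitz function $F$ is integrable and satisfies $\pi(e^{\lambda(F-\pi(F))})\le e^{C\lambda^2/2}$ for all $\lambda\in\RR$.
\end{theorem}

\begin{theorem}[see \cite{DGW}]\label{thm:tens}
If $1\le p\le2$ and $\pi\in T_p(C)$, then $\pi^{\otimes N}\in T_p(CN^{2/p-1})$ for the distance $d_{l_p}(x,y)=(\sum_id(x_i,y_i)^p)^{1/p}$.
\end{theorem}

\section{Comparison inequalities for bifurcating Markov chains}

For $i\ne\emptyset$, let $U_i\in E^{2a}$ list the traits of the mother, the sisters and the daughters of $i$. The law of $(U_i,X_i)$ does not depend on $i$. We write $(U,X)$ for such a pair and $\mu$ for the law of $U$. When $P(x,\cdot)$ has a density $\mathsf p(x,\cdot)$ with respect to $\pi^{\otimes a}$, the law of $X$ given $U=u$ and the law $Q(x,\cdot)$ have densities $g(u,\cdot)$ and $\mathsf q(x,\cdot)$ with respect to $\pi$. We then set
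\[
W(u)=\|g(u,\cdot)\|_2^2\ge1,\qquad w(x)=\|\mathsf q(x,\cdot)\|_2^2\ge1 .
\]

\begin{assumption}[$H$]\label{ass:H}\leavevmode
\begin{itemize}
\item[$(H1)$] The density $\mathsf p$ exists, and every function of $X$ which is a.s.\ equal to a function of $U$ is a.s.\ constant.
\item[$(H2)$] $\mu(W^{1+2\eta})<\infty$ for some $\eta>0$.
\item[$(H3)$] There are $\kappa,B>0$ such that $\EE\prod_{i\in I}w(X_i)^\kappa\le B^{|I|}$ for all finite $I\subset\TT$.
\end{itemize}
\end{assumption}

Condition $(H1)$ holds as soon as $\mathsf p>0$. All three conditions hold if $\mathsf p$ is bounded away from $0$ and $\infty$, for instance for any positive kernel on a finite set. Section~\ref{sec:bar} gives a Lyapunov criterion for $(H3)$ and checks $(H)$ for unbounded autoregressive models. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume $(H)$. There are constants $K,c>0$ such that for all $n\ge0$:
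\begin{itemize}
\item[(i)] for every $I\subset\TT_n$ and every symmetric $F:E^I\to[0,1]$,
\[
\EE F(X_I)\le K\,\big(\pi^{\otimes I}(F)\big)^{1/(KD_n)};
\]
\item[(ii)] for $I=\GG_n$ and for $I=\TT_n$, there is a symmetric set $A\subset E^I$ with
\[
\PP(X_I\in A)\ge c\qquad\text{and}\qquad\pi^{\otimes I}(A)\le2e^{-cD_n}.
\]
\end{itemize}
\end{theorem}

By (ii), the order $1/D_n$ of the exponent cannot be improved. In particular, the law of the unordered population is contiguous to that of an unordered i.i.d.\ sample if and only if $a\alpha^2<1$. The tail condition $(H3)$ is also unavoidable, in the following sense.

\begin{corollary}\label{cor:iff}
Under $(H1)$ and $(H2)$, the following are equivalent.
\begin{itemize}
\item[(i)] There is $K$ such that $\PP(X_I\in A)\le K\pi^{\otimes I}(A)^{1/K}$ for every finite $I\subset\TT$ and every symmetric $A\subset E^I$.
\item[(ii)] $a\alpha^2<1$ and $(H3)$ holds.
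\end{itemize}
\end{corollary}

Here is the plan of the proof. We first dominate the Laplace transforms of additive functionals by those of an independent sample; this is where $D_n$ appears. We then split the tree into $2a$ classes, inside each of which the traits are independent given the rest of the tree. After a random permutation, the $L^2$ norm of the conditional density of a class is given by a permanent. This permanent is controlled by additive functionals of the $U_i$, to which the first step applies. Finally we put the classes together.

Before starting, we draw some consequences of $(H1)$ and $(H2)$. Let $\tg(u)=g(u,\cdot)-1\in L^2(\pi)$. Then $\mu(\tg)=0$ and $\|\tg(u)\|_2^2\le W(u)$. The operator $\Gamma=\mu(\tg\otimes\tg)$ has finite trace, and $\langle f,\Gamma f\rangle=\Var(\EE[f(X)|U])$. Its norm is attained, so by $(H1)$
\begin{equation}\label{eq:gap}
\|\Gamma\|_{\rm op}=1-3\delta\quad\text{for some }\delta>0,
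\qquad \EE\Var(f(X)|U)\ge3\delta\Var_\pi(f).
\end{equation}
The trait of the mother is a coordinate of $U$. By Jensen's inequality, it follows that $\alpha_1^2\le1-3\delta$ and $w\in L^{1+\eta}(\pi)$. In particular $Q$ is Hilbert--Schmidt on $L^2(\pi)$. The Cauchy--Schwarz inequality gives, for $r\ge2$,
\begin{equation}\label{eq:smooth}
|Qf|\le\big(Q|f|^{r/2}\big)^{2/r}\le\|f\|_r\,w^{1/r}.
\end{equation}
Hence $Q$ is bounded from $L^r(\pi)$ to $L^{r(1+\eta)}(\pi)$.

\subsection{A H\"older inequality on the tree}

Inequalities of the following form are known for stationary Gaussian sequences as decoupling inequalities \cite{KLS}.

\begin{prop}\label{prop:holder}
Assume $(H)$. There is $C\ge1$ such that, with $R=CD_n$, for all $J\subset\TT_n$ and all measurable $h\ge0$,
\[
\EE\prod_{i\in J}h(X_i)^{1/R}\le\pi(h)^{|J|/R}.
\]
\end{prop}

Two simple lemmas are needed.

\begin{lemma}\label{lem:weights}
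For $J\subset\TT_n$, let $v_i=\sum_{j\in J,\,j\succeq i}\alpha_{|j|-|i|}$. Then $\sum_{i\in\TT}v_i^2\le CD_n|J|$.
\end{lemma}

\begin{proof}
Let $N_{i,k}$ be the number of $j\in J$ with $j\succeq i$ and $|j|=|i|+k$. We have $N_{i,l}\le a^l$ and $\sum_iN_{i,k}\le|J|$, so that
\[
\sum_iv_i^2\le2\sum_i\sum_{l\le k\le n}\alpha_l\alpha_kN_{i,l}N_{i,k}\le2|J|\sum_{l\le k\le n}a^l\alpha_l\alpha_k .
\]
If $a\ge2$, use $2a^l\alpha_l\alpha_k\le a^{-(k-l)/2}(a^l\alpha_l^2+a^k\alpha_k^2)$. If $a=1$, use $\alpha_k\le\alpha_1^k$ and $\alpha_1<1$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\ell\ge1$ and let $J$ be a finite set of vertices whose generations are congruent modulo $\ell$. For $i\in J$, let $Z_i\ge0$ be an integrable function of $(X_j:\ j\succeq i,\ |j|\le|i|+\ell)$. Then for $0<\lambda\le1$,
\[
\EE\prod_{i\in J}Z_i^{\lambda/2}\le\Big(\EE\prod_{i\in J}\EE[Z_i|X_i]^{\lambda}\Big)^{1/2}.
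\]
\end{lemma}

\begin{proof}
Let $M=\prod_{i\in J}Z_i/\EE[Z_i|X_i]$, with $0/0=1$. If $J$ meets $\GG_k$, then given $\Ff_k$ the factors indexed by $J\cap\GG_k$ are independent with mean one, while those of earlier generations are $\Ff_k$-measurable. Thus $\EE M=1$ and $\EE M^\lambda\le1$. The Cauchy--Schwarz inequality concludes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:holder}]
We may assume $\pi(h)=1$. Let $z=\sqrt h-1$ and $\sigma=\|z\|_2$. Then $\pi(z)=-\sigma^2/2$ and $\sigma^2\le2$. Fix $r=\max(4,3/\kappa)$, and $\ell$ such that $Q^{\ell-1}$ is bounded from $L^2(\pi)$ to $L^r(\pi)$. Put $y=Q^\ell z\ge-1$ and $f=y+\sigma^2/2$. Since $Q^kf=Q^\ell Q^k(z-\pi(z))$, we get from \eqref{eq:smooth}
\begin{equation}\label{eq:Qkf}
\|Q^kf\|_r\le C\sigma\alpha_k,\qquad|Q^kf|\le C\sigma\alpha_k\,w^{1/r}\qquad(k\ge0).
\end{equation}

\emph{Step 1.} We show that, for $\lambda=c/D_n\le1$ with $c$ small enough,
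\begin{equation}\label{eq:step1}
\EE\prod_{i\in J}(1+y(X_i))^{\lambda/2}\le1\qquad\text{for all }J\subset\TT_n .
\end{equation}
Consider the centered functions
\[
\psi_i=\lambda\sum_{j\in J,\,j\succeq i}Q^{|j|-|i|}f,
\qquad\text{which satisfy}\qquad
\psi_i=\lambda\one_J(i)f+\sum_bQ\psi_{ib}.
\]
Let $u_i=\max(-1,\min(\psi_i,1))$, so that $|u_i|\le|\psi_i|$ and $|u_i-\psi_i|\le\psi_i^2$. Define
\[
\varphi_i(x)=\log\int e^{\sum_bu_{ib}(x'_b)}P(x,dx'),\qquad
\rho_i=\lambda\one_J(i)\Big(\log(1+y)+\frac{\sigma^2}2\Big)+\varphi_i-u_i .
\]
With $M=\exp\sum_{i\in\TT_n}(u_i-\varphi_i)(X_i)$, we have the identity
\begin{equation}\label{eq:identity}
e^{\lambda\sigma^2|J|/2}\prod_{i\in J}(1+y(X_i))^\lambda=M\prod_{i\in\TT_n}e^{\rho_i(X_i)} .
\end{equation}
Put $s_i=\lambda^2\sigma^2(v_i^2+\sum_bv_{ib}^2)$. As $u_i=0$ outside $\TT_n$, integrating the generations one after the other gives
\[
\EE M=\pi(e^{u_\emptyset})\le1+2\pi(\psi_\emptyset^2)\le e^{Cs_\emptyset}.
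\]

We bound $\rho_i$ in two ways. Since $|\sum_bu_{ib}|\le a$, a second order expansion of the exponential yields $\varphi_i\le\sum_bQ\psi_{ib}+C\sum_bQ(\psi_{ib}^2)$. Using $\log(1+y)\le y$, then \eqref{eq:Qkf} and \eqref{eq:smooth} with $r\ge4$, we obtain
\[
\rho_i\le\psi_i-u_i+C\sum_bQ(\psi_{ib}^2)\le\psi_i^2+C\sum_b\|\psi_{ib}\|_r^2\,w^{2/r}\le Cs_i\,w^{2/r}.
\]
On the other hand $\varphi_i-u_i\le a+1$ and $1+y\le Cw^{1/r}$, so that $e^{\rho_i}\le Cw^{1/r}$. The inequality $e^\rho\le1+\rho^+e^\rho$ now gives $e^{\rho_i}\le1+Cs_iw^\kappa$. Expanding the product and applying $(H3)$ to each term,
\[
\EE\prod_ie^{\rho_i(X_i)}\le\prod_i(1+CBs_i)\le\exp\Big(C\sum_is_i\Big).
\]
Take square roots in \eqref{eq:identity}. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:weights}, the left side of \eqref{eq:step1} is at most $\exp(\sigma^2|J|(C\lambda^2D_n-\lambda/4))$. This proves \eqref{eq:step1}.

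\emph{Step 2.} Replace $J$ by its copy below a vertex of $\GG_\ell$, which does not change the law of $X_J$. Split this copy into $\ell a^\ell$ parts, according to the generation modulo $\ell$ and to the last $\ell$ letters. The vertices of one part $J'$ have distinct ancestors $\ell$ generations earlier, and these ancestors lie in $\TT_n$. Since $Q^\ell\sqrt h=1+y$, Lemma~\ref{lem:transfer} and \eqref{eq:step1} give $\EE\prod_{j\in J'}h(X_j)^{\lambda/8}\le1$. H\"older's inequality over the parts proves the proposition with $R=8\ell a^\ell/\lambda$.
\end{proof}

We call \emph{class} a nonempty subset $J$ of $\TT_{n+1}\setminus\{\emptyset\}$ whose vertices have the same last letter and generations of the same parity. Their mothers are distinct and lie in $\TT_n$. Apply Lemma~\ref{lem:transfer} to these mothers with $\ell=2$, and then Proposition~\ref{prop:holder}. After doubling $R$, we get for every class $J$ and every $h\ge0$ on $E^{2a}$
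\begin{equation}\label{eq:holderU}
\EE\prod_{i\in J}h(U_i)^{1/R}\le\mu(h)^{m/R},\qquad m=|J| .
\end{equation}
From now on $R=CD_n$ denotes this value. The next lemma is a vector-valued consequence of \eqref{eq:holderU}. Its proof is the method of mixtures for self-normalized sums (see \cite{dKL}).

\begin{lemma}\label{lem:hilbert}
Let $J$ be a class of size $m$, let $\xi$ map $E^{2a}$ into a separable Hilbert space, and let $v>0$ satisfy $m\,\mu(\|\xi\|^2)\le v$. Then for $t>0$,
\[
\PP\Big(\Big\|\sum_{i\in J}\big(\xi(U_i)-\mu(\xi)\big)\Big\|>4\sqrt{Rvt},\ \ \sum_{i\in J}\|\xi(U_i)\|^2\le v\Big)\le2e^{-t}.
\]
\end{lemma}

\begin{proof}
By projection and monotone convergence, we may work in finite dimension. Let $\bar\xi=\xi-\mu(\xi)$ and
\[
S=\sum_{i\in J}\bar\xi(U_i),\qquad A=\sum_{i\in J}\bar\xi(U_i)\otimes\bar\xi(U_i)+m\,\mu(\bar\xi\otimes\bar\xi).
\]
For all real $x$ we have $e^{x-x^2/2}\le1+x+x^2/2$. Applying \eqref{eq:holderU} to $h=e^{x-x^2/2}$ with $x=\langle\theta,\bar\xi\rangle$, we find that for every $\theta$
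\[
\EE\exp\Big(\frac{\langle\theta,S\rangle}R-\frac{\langle\theta,A\theta\rangle}{2R}\Big)\le1 .
\]
Integrate $\theta$ against the centered Gaussian law of covariance $\frac R{4v}\mathrm{Id}$. With $A'=\mathrm{Id}+A/(4v)$, this gives
\[
\EE\Big[\det(A')^{-1/2}\exp\Big(\frac{\langle S,A'^{-1}S\rangle}{8Rv}\Big)\Big]\le1 .
\]
On the event $\sum_i\|\xi(U_i)\|^2\le v$ we have $\operatorname{tr}A\le4v$, hence $\det A'\le e$ and $A'\le2\,\mathrm{Id}$. Markov's inequality ends the proof.
\end{proof}

\subsection{The conditional density of a shuffled class}

The \emph{symmetrization} of a function on $E^m$ is its average over all permutations of the coordinates. The next lemma adapts the permanent bound of Han and Niles-Weed \cite{HN}. In their work the reference measure is the average of the $m$ laws, whereas here it must be $\pi$.

\begin{lemma}\label{lem:perm}
Let $g_i=1+\tg_i$, $1\le i\le m$, be probability densities in $L^2(\pi)$, and let $L$ be the symmetrization of $g_1\otimes\dots\otimes g_m$. If $\|\sum_i\tg_i\otimes\tg_i\|_{\rm op}\le(1-\delta)m$, then
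\[
\log\|L\|_2^2\le1+\frac2{\delta m}\Big(\Big\|\sum_i\tg_i\Big\|_2^2+\sum_i\|\tg_i\|_2^2\Big).
\]
\end{lemma}

\begin{proof}
Expanding the square shows that $m!\,\|L\|_2^2$ is the permanent of the matrix with entries $\langle g_i,g_j\rangle=1+\langle\tg_i,\tg_j\rangle$. Let $\zeta_0$ be a standard complex Gaussian variable, and $\zeta$ an independent standard complex Gaussian vector in the span of the $\tg_i$. Put $Z_i=\zeta_0+\langle\tg_i,\zeta\rangle$. By Wick's formula and the arithmetic-geometric mean inequality,
\[
m!\,\|L\|_2^2=\EE\prod_i|Z_i|^2\le\EE\Big(\frac1m\sum_i|Z_i|^2\Big)^m .
\]
Write $\frac1m\sum_i\tg_i=\beta\phi$, where $\beta\ge0$ and $\phi$ is a unit vector ($\phi=0$ if $\beta=0$). With $s=2\beta^2/\delta$ we have $2\beta|\zeta_0||\langle\phi,\zeta\rangle|\le s|\zeta_0|^2+\frac\delta2|\langle\phi,\zeta\rangle|^2$. Therefore
\[
\frac1m\sum_i|Z_i|^2\le(1+s)(|\zeta_0|^2+Y),\qquad
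Y=\frac1m\sum_i|\langle\tg_i,\zeta\rangle|^2+\frac\delta2|\langle\phi,\zeta\rangle|^2 .
\]
Since $\EE|\zeta_0|^{2k}=k!$, the binomial formula gives
\[
\|L\|_2^2\le(1+s)^m\sum_{k\le m}\frac{\EE Y^k}{k!}\le e^{ms}\,\EE e^Y .
\]
The eigenvalues $\lambda_k$ of the Hermitian form $Y$ lie in $[0,1-\delta/2]$, and their sum is at most $\frac\delta2+\frac1m\sum_i\|\tg_i\|_2^2$. It remains to note that $\EE e^Y=\prod_k(1-\lambda_k)^{-1}\le\exp(\frac2\delta\sum_k\lambda_k)$.
\end{proof}

The density of any finite number of generations is a product of factors $\mathsf p$, each involving one mother and her daughters. Such a factor contains at most one vertex of a given class $J$. Consequently, given $(X_j)_{j\notin J}$, the variables $X_i$, $i\in J$, are independent with densities $g(U_i,\cdot)$. After a uniform random permutation, their conditional density is the symmetrization $L_J$ of $\bigotimes_{i\in J}g(U_i,\cdot)$. Without the permutation, the logarithm of the $L^2$ norm would in general be of order $|J|$. The following estimate does not involve $|J|$.

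\begin{prop}\label{prop:class}
Assume $(H)$. For every class $J$ and every $t\ge1$,
\[
\PP\big(\log\|L_J\|_2^2>CRt\big)\le6e^{-t}.
\]
\end{prop}

\begin{proof}
Write $m=|J|$, $W_i=W(U_i)$ and $\tg_i=\tg(U_i)$. Define a truncation level $M$ by
\[
M^{1+\eta}=\frac m{Rt},
\]
and let $M_0\ge e$ be a constant to be chosen below.

Suppose first that $M<M_0$, so that $m\le CRt$. Symmetrization is a contraction of $L^2$, hence $\|L_J\|_2^2\le\prod_iW_i$. By \eqref{eq:holderU}, $\EE\prod_iW_i^{1/R}\le\mu(W)^{m/R}\le e^{Ct}$, and Markov's inequality gives the result.

Suppose now that $M\ge M_0$. Let $O=\{i\in J:W_i>M\}$ and $J'=J\setminus O$. We claim that, with probability at least $1-6e^{-t}$, the following four bounds hold:
\begin{align}
\sum_{i\in O}\log W_i&\le CRt,\label{eq:b1}\\
\sum_{i\in J'}W_i&\le v:=3m\,\mu(W),\label{eq:b2}\\
\Big\|\sum_{i\in J'}\tg_i\Big\|_2&\le C\sqrt{mRt},\label{eq:b3}\\
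\Big\|\sum_{i\in J'}\tg_i\otimes\tg_i\Big\|_{\rm op}&\le m\big(1-3\delta+CM^{-\eta/2}\big).\label{eq:b4}
\end{align}
The constants here do not depend on $M_0$.

For \eqref{eq:b1}, apply \eqref{eq:holderU} to the function $h$ equal to $W^\eta$ on $\{W>M\}$ and to $1$ elsewhere. By $(H2)$, $\mu(h)\le1+CM^{-1-\eta}$, so that $\mu(h)^{m/R}\le e^{Ct}$. Thus \eqref{eq:b1} fails with probability at most $e^{-t}$.

For \eqref{eq:b2}, take $h=\exp(W\one_{W\le M}/M)\le1+2W/M$. Outside an event of probability $e^{-t}$, the sum is at most $2m\,\mu(W)+MRt$, and $MRt=mM^{-\eta}\le m\,\mu(W)$.

For \eqref{eq:b3}, apply Lemma~\ref{lem:hilbert} to $\xi=\tg\one_{W\le M}$. Since $\mu(\tg)=0$,
\[
\|\mu(\xi)\|_2\le\mu(W^{1/2}\one_{W>M})\le CM^{-(1+\eta)/2}=C\sqrt{Rt/m}.
\]
So the probability that \eqref{eq:b2} holds and \eqref{eq:b3} fails is at most $2e^{-t}$.

For \eqref{eq:b4}, apply the same lemma to $\xi=\tg\otimes\tg\,\one_{W\le M}$ in the space of Hilbert--Schmidt operators. As $\|\xi\|^2\le MW\one_{W\le M}$, we may use $Mv$ in place of $v$. We have $0\le\mu(\xi)\le\Gamma$ and $4\sqrt{RMvt}\le CmM^{-\eta/2}$. By \eqref{eq:gap}, the probability that \eqref{eq:b2} holds and \eqref{eq:b4} fails is at most $2e^{-t}$. The claim is proved.

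On this event, \eqref{eq:b1} gives $|O|\le CRt=CmM^{-1-\eta}$. If $M_0$ is large enough, then $|J'|\ge(1-\delta)m$, and the right side of \eqref{eq:b4} is at most $(1-2\delta)m\le(1-\delta)|J'|$. Lemma~\ref{lem:perm} applies to $J'$, and by \eqref{eq:b2} and \eqref{eq:b3} it yields $\log\|L_{J'}\|_2^2\le CRt$. Finally $L_J$ is the symmetrization of $L_{J'}\otimes\bigotimes_{i\in O}g(U_i,\cdot)$. Hence $\|L_J\|_2^2\le\|L_{J'}\|_2^2\prod_{i\in O}W_i$, and \eqref{eq:b1} concludes.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Replace $I$ by its copy below a daughter of the root, and split it into classes $J_1,\dots,J_s$ with $s\le2a$. Let $Y_k$ be obtained from $X_{J_k}$ by a uniform permutation, these permutations being independent of each other and of the chain. Then $F(X_I)=F(Y)$ for $Y=(Y_1,\dots,Y_s)$. The density of $Y$ with respect to $\pi^{\otimes I}$ factorizes as $\Lambda=\Lambda_1\cdots\Lambda_s$, where $\Lambda_k(y_1,\dots,y_{k-1},\cdot)$ is the conditional density of $Y_k$ given $Y_1,\dots,Y_{k-1}$.

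Let $\mathcal G_k$ be generated by $(X_j)_{j\notin J_k}$ and $Y_1,\dots,Y_{k-1}$. Given $\mathcal G_k$, the vector $Y_k$ has density $L_{J_k}$. By the Cauchy--Schwarz inequality,
\[
\EE\big[\Lambda_k(Y)^{1/2}\,\big|\,\mathcal G_k\big]
=\int\Lambda_k(Y_1,\dots,Y_{k-1},y)^{1/2}L_{J_k}(y)\,\pi^{\otimes J_k}(dy)\le\|L_{J_k}\|_2 .
\]
Thus $\Lambda_k(Y)\le e^{2t}\|L_{J_k}\|_2^2$ with probability at least $1-e^{-t}$. With Proposition~\ref{prop:class}, this gives $\PP(\Lambda(Y)>e^{CRt})\le14a\,e^{-t}$ for $t\ge1$, and the same bound is trivial for $0\le t<1$. Therefore, for all $t\ge0$,
\[
\EE F(X_I)\le14a\,e^{-t}+e^{CRt}\,\pi^{\otimes I}(F).
\]
Choose $t$ such that $e^{-(1+CR)t}=\pi^{\otimes I}(F)$, or let $t\to\infty$ if this integral vanishes. The right side becomes $(14a+1)\,\pi^{\otimes I}(F)^{1/(1+CR)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
If $(D_n)$ is bounded, take $A=E^I$. Otherwise $a\alpha^2\ge1$, so that $\alpha>0$ and $a\ge2$.

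The operator $Q$ is compact on the complexified space of centered functions. Let $\Pi$ be its spectral projection on the eigenvalues of modulus $\alpha$. It has finite rank, and $\|Q^k(\mathrm{Id}-\Pi)\|_{\rm op}=o(\alpha^k)$. By density, there are finitely many real centered functions $f_l$, with $|f_l|\le1$, such that the $\Pi f_l$ span the range of $\Pi$. Then
\[
\alpha^k\le\alpha_k\le C\sum_l\|Q^k\Pi f_l\|_2+o(\alpha^k)\le C\sum_l\|Q^kf_l\|_2+o(\alpha^k).
\]
Thus $\alpha_k\le C\sum_l\|Q^kf_l\|_2$ for large $k$. It follows that for each $n$ one of these functions, say $f$, satisfies $\sum_{k\le n}a^k\|Q^kf\|_2^2\ge cD_n$.

Let $S=\sum_{i\in I}f(X_i)$. Put $\psi_k=a^kQ^kf$ if $I=\GG_n$, and $\psi_k=\sum_{l\le k}a^lQ^lf$ if $I=\TT_n$. Then
\[
S=\psi_n(X_\emptyset)+\sum_{k=0}^{n-1}\ \sum_{i\in\GG_{n-k-1}}\Big(\sum_b\psi_k(X_{ib})-aQ\psi_k(X_i)\Big),
\]
and all the summands are centered and orthogonal. In each parenthesis, every term except $\psi_k(X_{i0})$ is a function of $U_{i0}$. By \eqref{eq:gap}, the parenthesis has variance at least $3\delta\|\psi_k\|_2^2$. In both cases $a^{2k}\|Q^kf\|_2^2\le2\|\psi_k\|_2^2+2\|\psi_{k-1}\|_2^2$, with $\psi_{-1}=0$. Hence
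\[
\EE S^2\ge c\sum_{k\le n}a^{n-k}\|\psi_k\|_2^2\ge c\,a^n\sum_{k\le n}a^k\|Q^kf\|_2^2\ge c|I|D_n .
\]
Hoeffding's inequality gives $\pi^{\otimes I}(|S|\ge x)\le2e^{-x^2/(2|I|)}$. By part (i), it follows that $\EE S^4\le C(|I|D_n)^2$. Let $A$ be the symmetric set where $S^2\ge\frac12\EE S^2$. The Paley--Zygmund inequality gives $\PP(X_I\in A)\ge c$, and Hoeffding's inequality gives $\pi^{\otimes I}(A)\le2e^{-cD_n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
That (ii) implies (i) follows from Theorem~\ref{thm:main}(i). Assume (i). For $x>0$,
\[
\PP\Big(\sum_{i\in I}\log w(X_i)>x\Big)\le K\big(\pi(w)^{|I|}e^{-x}\big)^{1/K}.
\]
Integrating, we get $(H3)$ with $\kappa=1/(2K)$. Theorem~\ref{thm:main}(ii) then shows that $c\le K(2e^{-cD_n})^{1/K}$, so $(D_n)$ is bounded.
\end{proof}

\begin{remark}
By H\"older's inequality, Theorem~\ref{thm:main}(i) remains true, with another $K$, if the law of $X_\emptyset$ has a density in $L^s(\pi)$ for some $s>1$.
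\end{remark}

\begin{remark}
The theorem also covers the mother-daughters triangles $\Delta_i=(X_i,(X_{ib})_b)$ of one generation. If $A$ is a symmetric set of families of triangles, then $F(x)=\PP((\Delta_i)_{i\in\GG_n}\in A\,|\,X_{\GG_n}=x)$ is symmetric. So \eqref{eq:intro} holds for these triangles, with $\pi(dx)P(x,dx')$ in place of $\pi$.
\end{remark}

\section{Concentration inequalities for bifurcating Markov chains}\label{sec:conc}

Throughout this section $(H)$ holds, $I\subset\TT_n$ has $N$ elements, and $K$ is the constant of Theorem~\ref{thm:main}. We let $X_1^*,\dots,X_N^*$ be independent with law $\pi$, and
\[
\hat\pi_I=\frac1N\sum_{i\in I}\delta_{X_i},\qquad\hat\pi^*_N=\frac1N\sum_{k=1}^N\delta_{X_k^*}.
\]

\subsection{Transportation inequalities for the empirical measure}

For functionals of the empirical measure, the contraction hypotheses of \cite{BEG,Sh} can be replaced by a transportation inequality for $\pi$ alone. The constant has the i.i.d.\ order $1/N$ in the whole range $a\alpha^2<1$.

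\begin{prop}\label{prop:transport}
Let $1\le p\le2$ and $\pi\in T_p(C_\pi)$. Then the law of $\hat\pi_I$ satisfies $T_1(K'C_\pi D_n/N)$ for the distance $\Ww_p$, where $K'$ depends only on $K$. Moreover, for $t>0$,
\[
\PP\Big(\Ww_p(\hat\pi_I,\pi)\ge\EE\,\Ww_p(\hat\pi_N^*,\pi)+t\Big)\le K\exp\Big(-\frac{Nt^2}{2KC_\pi D_n}\Big).
\]
\end{prop}

\begin{proof}
Let $\Phi$ be $1$-Lipschitz for $\Ww_p$. The map $x\mapsto\Phi(\frac1N\sum_k\delta_{x_k})$ is symmetric and $N^{-1/p}$-Lipschitz for $d_{l_p}$. By Theorems~\ref{thm:BG} and~\ref{thm:tens}, each tail of $\Phi(\hat\pi_N^*)$ around its mean is at most $e^{-Nt^2/(2C_\pi)}$. Theorem~\ref{thm:main} gives
\[
\PP\Big(\pm\big(\Phi(\hat\pi_I)-\EE\Phi(\hat\pi_N^*)\big)\ge t\Big)\le K\exp\Big(-\frac{Nt^2}{2KC_\pi D_n}\Big).
\]
The choice $\Phi=\Ww_p(\cdot,\pi)$ is the second assertion. Gaussian tails around a constant imply a Gaussian bound on the Laplace transform of the centered variable, up to a factor depending on $K$. The first assertion then follows from Theorem~\ref{thm:BG}.
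\end{proof}

\subsection{Bernstein and Talagrand inequalities}

\begin{prop}\label{prop:talagrand}
Let $\mathcal C$ be a countable family of functions with $\pi(f)=0$, $|f|\le1$ and $\pi(f^2)\le\sigma^2$. Let $m^*=\EE\sup_{f\in\mathcal C}\sum_{k}f(X_k^*)$. Then for $t>0$,
\[
\PP\Big(\sup_{f\in\mathcal C}\sum_{i\in I}f(X_i)\ge m^*+\sqrt{2(N\sigma^2+2m^*)t}+\frac t3\Big)\le Ke^{-t/(KD_n)} .
\]
\end{prop}

\begin{proof}
The event is symmetric. By Bousquet's form of Talagrand's inequality \cite{Bou}, its probability under $\pi^{\otimes I}$ is at most $e^{-t}$.
\end{proof}

\begin{remark}
For a single function $m^*=0$, and we get Bernstein's inequality with the variance $\pi(f^2)$. When $a=2$, its constants are uniform in $n$ for all $\alpha<1/\sqrt2$, whereas \cite{BHO} needs a uniform ergodic rate below $1/2$. The same argument transfers the Dvoretzky--Kiefer--Wolfowitz inequality, exponential inequalities for $U$-statistics, and the i.i.d.\ estimates of \cite{BGV,FG}. In each case, a tail bound $\epsilon$ becomes $K\epsilon^{1/(KD_n)}$.
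\end{remark}

\section{Application to nonlinear bifurcating autoregressive models}\label{sec:bar}

We begin with a criterion for $(H3)$, valid on any state space.

\begin{lemma}\label{lem:drift}
Suppose that there are $V\ge0$ and $\theta\in(0,1)$ with $\pi(e^V)<\infty$, $\log w\le C(1+V)$ and
\[
\int e^{\sum_bV(x'_b)}P(x,dx')\le e^{\theta V(x)+C}.
\]
Then $(H3)$ holds.
\end{lemma}

\begin{proof}
Let $I\subset\TT_n$ be nonempty. Put $\lambda_i=0$ outside $\TT_n$, and define recursively $\lambda_i^*=\max_b\lambda_{ib}$ and $\lambda_i=(1-\theta)\one_I(i)+\theta\lambda_i^*$. Then $0\le\lambda_i\le1$. Since $\sum_i\lambda_i^*\le\sum_i\lambda_i=(1-\theta)|I|+\theta\sum_i\lambda_i^*$, we have $\sum_i\lambda_i^*\le|I|$. By Jensen's inequality,
\[
\EE\big[e^{\sum_b\lambda_{ib}V(X_{ib})}\,\big|\,X_i\big]\le e^{\lambda_i^*(\theta V(X_i)+C)} .
\]
Integrating from the last generation to the root gives $\EE e^{(1-\theta)\sum_{i\in I}V(X_i)}\le e^{C|I|}\pi(e^V)$, and $(H3)$ follows.
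\end{proof}

Now let $a=2$ and $E=\RR$, and consider the model studied in \cite{BEG,BO}:
\begin{equation}\label{eq:bar}
X_{i0}=f_0(X_i)+\varepsilon_{i0},\qquad X_{i1}=f_1(X_i)+\varepsilon_{i1}.
\end{equation}

\begin{assumption}[NL]
The functions $f_0,f_1$ are Lipschitz, and $\limsup_{|x|\to\infty}|f_b(x)/x|<1/\sqrt2$ for $b=0,1$.
\end{assumption}

\begin{assumption}[No]
The pairs $(\varepsilon_{i0},\varepsilon_{i1})$ are i.i.d., independent of $X_\emptyset$, centered and Gaussian, with unit variances and correlation $\varrho\in(-1,1)$.
\end{assumption}

The Lipschitz constants are arbitrary, and the lineage chain need not be uniformly ergodic. The slope $1/\sqrt2$ is the critical one for the linear model $f_0(x)=f_1(x)=rx$, in which $\alpha=|r|$.

\begin{prop}\label{prop:bar}
Under (NL) and (No), $Q$ has a unique invariant probability $\pi$, the averaged kernel satisfies $(H)$, and $\alpha\le(\|f_0\|_{Lip}+\|f_1\|_{Lip})/2$.
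\end{prop}

In particular $2\alpha^2<1$ under the condition $\|f_0\|_{Lip}+\|f_1\|_{Lip}<\sqrt2$ of \cite{BEG}.

\begin{proof}
\emph{The invariant law.} Fix $r<1/\sqrt2$ with $f_b(x)^2\le r^2x^2+C$. For $0<\lambda<1-r^2$, the function $G(x)=e^{\lambda x^2/2}$ satisfies
\[
QG(x)\le C\exp\Big(\frac{\lambda r^2x^2}{2(1-\lambda)}\Big)\le\frac12G(x)+C,
\]
with constants depending on $\lambda$. Since $Q$ has a positive continuous density, it has a unique invariant probability $\pi$, and $\pi(G)<\infty$ (see \cite{MT}).

In the averaged chain, the types $0$ and $1$ are assigned to each pair of sisters by a fair coin. Write $X=m+\varepsilon$, where $m$ is the value of $f_0$ or $f_1$ at the mother. Since $1-r^2>r^2$, we have $\EE e^{\beta m^2/2}<\infty$ for some $\beta>1$. By Jensen's inequality, the Lebesgue density of $\pi$ satisfies
\begin{equation}\label{eq:lower}
\pi(y)\ge c\,e^{-\EE(y-m)^2/2}\ge c\,e^{-y^2/2-C|y|}.
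\end{equation}

\emph{Conditions $(H1)$ and $(H3)$.} The first holds because $\mathsf p>0$. By \eqref{eq:lower},
\[
w(x)\le C\max_b\int e^{-(y-f_b(x))^2+y^2/2+C|y|}\,dy\le e^{C(1+x^2)} .
\]
Choose $\gamma>0$ with $\theta:=2r^2(1+\gamma)<1$. As $(m+\varepsilon)^2\le(1+\gamma)m^2+(1+1/\gamma)\varepsilon^2$, Lemma~\ref{lem:drift} applies with $V(x)=\lambda x^2$ for small $\lambda$.

\emph{Condition $(H2)$.} Let $k$ be the Lebesgue density of $X$ given $U$ and given the types of $X$ and of its daughters. Under this conditioning, the mean of $k(X)/\pi(X)$ is $\int k(y)^2/\pi(y)\,dy$. Jensen's inequality therefore gives, for $1\le s\le2$,
\[
\mu(W^s)\le\EE\big[(k(X)/\pi(X))^s\big].
\]
Write $\varepsilon=\varrho\varepsilon'+\tau\xi$, where $\varepsilon'$ is the noise of the sister and $\tau=\sqrt{1-\varrho^2}$. Let $\Sigma$ be the covariance matrix of the noise, and $\Sigma^{1/2}\zeta$ the noise of the two daughters of $X$, ordered by type. Then $\xi\in\RR$ and $\zeta\in\RR^2$ are standard Gaussian, independent of each other and of $(m,\varepsilon')$. With $\mathbf f=(f_0,f_1)$ and $\Delta_h=\Sigma^{-1/2}(\mathbf f(X+h)-\mathbf f(X))$, Bayes' formula reads
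\[
\frac1{k(X)}=\int_\RR e^{-\Phi(h)}\,dh,\qquad
\Phi(h)=\frac{\xi h}\tau+\frac{h^2}{2\tau^2}-\langle\zeta,\Delta_h\rangle+\frac{|\Delta_h|^2}2 .
\]
Restrict the integral to $[h_0,h_0+1]$, where $h_0=-c_0\xi$ and $c_0>0$ is small. By convexity, $k(X)^s\le\int_{h_0}^{h_0+1}e^{s\Phi(h)}dh$. Since $|\Delta_h|\le C|h|$, integration in $\zeta$ gives, uniformly in $s$,
\[
\EE[k(X)^s\,|\,m,\varepsilon',\xi]\le\int_{h_0}^{h_0+1}e^{s\xi h/\tau+Ch^2}dh\le Ce^{-c\xi^2}.
\]
Given $(m,\varepsilon)$, the variable $\xi$ is Gaussian with mean $\tau\varepsilon$ and variance $\varrho^2$. Hence
\[
\mu(W^s)\le C\,\EE\big[e^{-c\varepsilon^2}\pi(X)^{-s}\big].
\]
Choose now $\gamma\in(0,1)$ with $(1-\gamma)^{-2}<\beta$. The event $|\varepsilon|\ge\gamma|X|$ contributes at most $\int e^{-c\gamma^2y^2}\pi(y)^{1-s}dy$ to the last expectation. On its complement $|X|\le|m|/(1-\gamma)$, so that by \eqref{eq:lower} the contribution is at most $C\,\EE\exp\big(\frac{sm^2}{2(1-\gamma)^2}+C|m|\big)$. Both quantities are finite for $s>1$ close to $1$.

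\emph{The bound on $\alpha$.} Let $L=(\|f_0\|_{Lip}+\|f_1\|_{Lip})/2$. Then $\|Qf\|_{Lip}\le L\|f\|_{Lip}$, so $\|Q^kf\|_2=O(L^k)$ for centered Lipschitz $f$. If $\alpha>0$, the adjoint of the compact operator $Q$ has a centered eigenfunction $\phi$ whose eigenvalue has modulus $\alpha$. Take such an $f$ with $\langle\phi,f\rangle\ne0$. Then $\alpha^k|\langle\phi,f\rangle|=|\langle\phi,Q^kf\rangle|=O(L^k)$, whence $\alpha\le L$.
\end{proof}

We can now treat, for this model, the uniform estimation problem posed in \cite[Section 4]{BEG}. Let $\Kk\ge0$ be a compactly supported Lipschitz kernel with integral one. The Nadaraya--Watson estimators with bandwidth $h$ are
\[
\hat f_{b,n}(x)=\frac1{A(x)}\sum_{i\in\TT_n}\Kk\Big(\frac{X_i-x}h\Big)X_{ib},
\qquad A(x)=\sum_{i\in\TT_n}\Kk\Big(\frac{X_i-x}h\Big),
\]
with $\hat f_{b,n}(x)=0$ if $A(x)=0$.

\begin{prop}\label{prop:NW}
Consider the chain \eqref{eq:bar} started from $\pi$, under (NL) and (No). Let $S$ be a compact interval and $N=|\TT_n|$, $n\ge1$. There are $c,C>0$, depending also on $S$ and $\Kk$, such that for $C\log N/N\le h\le1$, $t>0$ and $b=0,1$,
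\[
\PP\bigg(\sup_{x\in S}|\hat f_{b,n}(x)-f_b(x)|>Ch+C\sqrt{\frac{t+\log N}{Nh}}\bigg)\le e^{-t}+Ce^{-cNh/D_n}.
\]
\end{prop}

\begin{proof}
Let $M(x)=\sum_{i\in\TT_n}\Kk((X_i-x)/h)\,\varepsilon_{ib}$. When $A(x)>0$, the error at $x$ is at most $Ch+|M(x)|/A(x)$.

The kernel is bounded below on some interval. Hence there are at most $C/h$ intervals, each of $\pi$-measure at least $ch$ by \eqref{eq:lower}, such that for every $x\in S$, $A(x)$ is at least $c$ times the number of $X_i$ in one of them. By Chernoff's bound, the symmetric event $\{\inf_SA<cNh\}$ has i.i.d.\ probability at most $(C/h)e^{-2c'Nh}\le e^{-c'Nh}$ for some $c'>0$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:bar}, its probability for the chain is at most $Ce^{-cNh/D_n}$.

By successive conditioning, $\exp(\lambda M(x)-\lambda^2\|\Kk\|_\infty A(x)/2)$ has mean at most one for every $\lambda\in\RR$. Let $s=t+C\log N$ and $\lambda=\sqrt{s/(Nh)}$. With probability at least $1-e^{-t}$,
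\[
|M(x)|\le s/\lambda+\lambda\|\Kk\|_\infty A(x)/2
\]
at all points of a grid of $S$ with mesh $h^2/N$, since this grid has at most $CN^3$ points. Outside an event of probability $e^{-N}$, we have $\sum_i|\varepsilon_{ib}|\le CN$. Then $M$ and $A$ are $(CN/h)$-Lipschitz, and vary by at most $Ch$ between consecutive grid points. When moreover $\inf_SA\ge cNh$, we obtain $|M|/A\le C\lambda+C/N$ on the whole of $S$, which proves the result.
\end{proof}

\begin{remark}
The choice $h=(\log N/N)^{1/3}$ gives the uniform rate $(\log N/N)^{1/3}$, the same as in Lipschitz regression with independent data. The ergodic rate enters only through the remainder term, which tends to zero as soon as $\alpha<2^{-1/6}$. This range extends beyond the Kesten--Stigum threshold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} R. Adamczak. A tail inequality for suprema of unbounded empirical processes with applications to Markov chains. \emph{Electron. J. Probab.} 13, 2008.

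\bibitem{BD} S. V. Bitseki Penda and J.-F. Delmas. Central limit theorem for bifurcating Markov chains under $L^2$-ergodic conditions. \emph{Adv. Appl. Probab.} 54, 2022.

\bibitem{BDG} S. V. Bitseki Penda, H. Djellout and A. Guillin. Deviation inequalities, moderate deviations and some limit theorems for bifurcating Markov chains with application. \emph{Ann. Appl. Probab.} 24, 2014.

\bibitem{BEG} S. V. Bitseki Penda, M. Escobar-Bach and A. Guillin. Transportation cost-information and concentration inequalities for bifurcating Markov chains. arXiv:1501.06693, 2015.

\bibitem{BHO} S. V. Bitseki Penda, M. Hoffmann and A. Olivier. Adaptive estimation for bifurcating Markov chains. \emph{Bernoulli} 23, 2017.

\bibitem{BO} S. V. Bitseki Penda and A. Olivier. Autoregressive functions estimation in nonlinear bifurcating autoregressive models. arXiv:1506.01842, 2015.

\bibitem{BG} S. G. Bobkov and F. G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.} 163, 1999.

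\bibitem{BGV} F. Bolley, A. Guillin and C. Villani. Quantitative concentration inequalities for empirical measures on non-compact spaces. \emph{Probab. Theory Related Fields} 137, 2007.

\bibitem{Bou} O. Bousquet. A Bennett concentration inequality and its application to suprema of empirical processes. \emph{C. R. Math. Acad. Sci. Paris} 334, 2002.

\bibitem{dKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai. Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. \emph{Ann. Probab.} 32, 2004.

\bibitem{DGW} H. Djellout, A. Guillin and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.} 32, 2004.

\bibitem{FG} N. Fournier and A. Guillin. On the rate of convergence in Wasserstein distance of the empirical measure. \emph{Probab. Theory Related Fields} 162, 2015.

\bibitem{Guyon} J. Guyon. Limit theorems for bifurcating Markov chains. Application to the detection of cellular aging. \emph{Ann. Appl. Probab.} 17, 2007.

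\bibitem{HN} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341, 2024.

\bibitem{KS} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.} 37, 1966.

\bibitem{KLS} A. Klein, L. J. Landau and D. S. Shucker. Decoupling inequalities for stationary Gaussian processes. \emph{Ann. Probab.} 10, 1982.

\bibitem{MT} S. Meyn and R. L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Second edition, Cambridge University Press, 2009.

\bibitem{MP} E. Mossel and Y. Peres. Information flow on trees. \emph{Ann. Appl. Probab.} 13, 2003.

\bibitem{Sh} C. Shriver. Concentration of broadcast models on trees. arXiv:1908.08121, 2019.

\end{thebibliography}
\end{document}
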